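\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\gb}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\title{The distribution of the joint linear complexity\\
of multisequences over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M\geq 1$, and let $L_N$ be the joint linear complexity of the first $N$ symbols of $M$ independent random sequences over $\FF_q$. We prove that, up to an exponentially small error in total variation, $L_N$ has the law of $\lceil (N+Z)/(M+1)\rceil$, where $Z$ is a signed sum of $2M$ independent geometric random variables. This gives for every $M$ a closed formula for the limiting law of the linear complexity deviation, a problem left open by Vielhaber and Canales in 2006. We also prove their conjectures on the partition model, and we count in closed form the multisequences of any given length and complexity. The main tools are reduced bases of $\FF_q[x]$-lattices, a product formula for a measure on the set of their degree vectors, and the diagonalisation of a transfer operator.
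\end{abstract}

\section{Introduction}
\label{sect:intro}

Let $q$ be a prime power, let $\rho=1/q$, and let $M$ be a positive integer. A {\it multisequence} is a family $a=(a_{j,m})_{j\geq 1,\,1\leq m\leq M}$ of elements of $\FF_q$. We read its symbols in the order $a_{1,1},\dots,a_{1,M},a_{2,1},\dots$ Given $N\in\NN=\{0,1,\dots\}$, we denote by $n_m$ the number of terms of the $m$-th sequence among the first $N$ symbols. The {\it joint linear complexity} $L_N=L_N(a)$ is the least $L\in\NN$ for which there exist $c_1,\dots,c_L\in\FF_q$ such that
\begin{equation}\label{eq:rec}
a_{j,m}+c_1\,a_{j-1,m}+\dots+c_L\,a_{j-L,m}=0
\qquad(1\leq m\leq M,\;\;L<j\leq n_m)\;.
\end{equation}
Thus $L_{Mn}$ is the length of the shortest linear feedback shift register that generates the first $n$ terms of all $M$ sequences. It is a standard measure of quality for word-based stream ciphers, and it is also the least degree of a denominator in a problem of simultaneous rational approximation of Laurent series, see for instance \cite{Niederreiter03}. All probabilities below refer to independent uniform symbols.

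When $M=1$, the law of $L_N$ was computed by Gustavson \cite{Gustavson76}, see also \cite{Rueppel86}. For general $M$, Niederreiter \cite{Niederreiter03} counted the multisequences of length $n$ and complexity $L$ in the range $L\leq n/2$, which misses the typical value $Mn/(M+1)$ as soon as $M\geq 2$. Wang and Niederreiter \cite{WanNie06} expressed this number in all cases as a sum over the partitions of $L$ into at most $M$ parts. The mean was worked out for $M=2$ and $M=3$, see \cite{FenDai05,WanNie06,NieWan07}. For every $M$, it is known that $L_{Mn}/n$ tends almost surely to $M/(M+1)$ by \cite{NieWan05}, and that $\EE[L_{Mn}]=Mn/(M+1)+\bigO(1)$ by \cite{MosVie07}.

Vielhaber and Canales \cite{VieCan06,VieCan07} studied the fluctuations of $L_N$ through a Markov chain, their {\it battery-discharge model}. They found its stationary measure up to a constant factor, and the order of magnitude of the tails of the limiting law of the deviation $L_{Mn}-\lceil Mn/(M+1)\rceil$. On the basis of computations for $M\leq 8$, they conjectured a parametrisation of the states by partitions and the value of the constant factor \cite[Conj.~20 and 21]{VieCan06}, as well as a closed formula for the limiting law. In this paper, we prove Conjectures 20 and 21 and we determine this law in closed form for every $M$. Our results are effective, and have an exact version in every finite length.

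\medskip
We start with a consequence on averages. It identifies the bounded term in the estimate of \cite{MosVie07}, and gives the mean of the {\it jump complexity} $J_N=\card\{1\leq i\leq N:L_i>L_{i-1}\}$. See Subsection \ref{subsect:main} for its proof.

\begin{coro}\label{coro:mean}
As $N\to+\infty$, with $n=\lceil N/M\rceil$, we have
\[
\EE[L_N]=\frac{1}{M+1}\Big(N+\frac M2+
\sum_{\zeta^{M+1}=1,\;\zeta\neq 1}\frac{\zeta^N}{\zeta-1}
\prod_{h=1}^M\Big|\frac{q^h-1}{q^h-\zeta}\Big|^2\,\Big)
+\bigO_{q,M}(n\,q^{-n})
\]
and
\[
\EE[J_N]=\frac{N}{M+1}\Big(1-\frac{M}{q+q^2+\dots+q^M}\Big)+\bigO_{q,M}(1)\;.
\]
\end{coro}

In order to state the main theorem, let $G_1,\dots,G_M,G'_1,\dots,G'_M$ be independent random variables with values in $\NN$ such that $\PP(G_h\geq j)=\PP(G'_h\geq j)=q^{-hj}$ for all $j\in\NN$, and let
\[
Z=(G_1+\dots+G_M)-(G'_1+\dots+G'_M)\;.
\]
We use the notation $(x;p)_k=\prod_{i=0}^{k-1}(1-xp^i)$.

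\begin{theo}\label{theo:main}
For every $N\geq 1$ and every subset $E$ of $\ZZ$, with $n=\lceil N/M\rceil$, we have
\begin{equation}\label{eq:tv}
\Big|\,\PP(L_N\in E)-\PP\Big(\Big\lceil\frac{N+Z}{M+1}\Big\rceil\in E\Big)\Big|
\leq 2\,q^{2M-n}\;.
\end{equation}
Furthermore, for every $\ell\in\ZZ$, with $\kappa=\max\{N-(M+1)\ell,\;(M+1)\ell-N-M\}$, we have
\begin{equation}\label{eq:closed}
\PP\Big(\Big\lceil\frac{N+Z}{M+1}\Big\rceil=\ell\Big)=
\sum_{h=1}^M(-1)^{h-1}\,
\frac{(1-\rho^{h(M+1)})\,(\rho;\rho)_M^{\,2}}{(\rho;\rho)_{M-h}\,(\rho;\rho)_{M+h}}\;
\rho^{\frac{h(h-1)}2+h\kappa}\;.
\end{equation}
\end{theo}

Taking $N=Mn$ and $\ell=\lceil Mn/(M+1)\rceil+d$, the right-hand side of Equation \eqref{eq:closed} is the limiting probability of the deviation $d$ when $n$ tends to infinity in a class modulo $M+1$. We state it in our own normalisation, and we do not transcribe it into the notation of the formula conjectured in \cite{VieCan06}.

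The next result has no error term. We denote by $\mathcal N(n,L)$ the number of $M$-tuples of sequences of length $n$ whose joint linear complexity is at most $L$. It is equal to $q^{Mn}$ if $L\geq n$.

\begin{theo}\label{theo:exact}
For every integer $e\geq 1$, we have the identity of formal power series
\[
\sum_{L\geq 0}\mathcal N(L+e,L)\,s^L=
\sum_{h=0}^M\alpha_h\;q^{h(h+1)e}\;
\frac{s^{h(e+1)}\,(1-q^{2h+1}s)}{(s;q)_{h+1}\,(q^{M+1}s;q)_{h+1}}\;,
\]
where $\alpha_h=(-1)^h\,q^{h(h-1)/2}\prod_{i=1}^h(q^i-1)(q^{M+1-i}-1)$.
\end{theo}

Expanding in partial fractions gives a formula for $\mathcal N(n,L)$ whose number of terms is bounded in terms of $M$ alone, see Equation \eqref{eq:explicit}. The term of index $h$ contributes only if $L\geq\frac{h}{h+1}(n+1)$. In particular, the range $L\leq n/2$ of \cite{Niederreiter03} is the one where only $h=0$ contributes.

\medskip
In Section \ref{sect:background}, we recall how the first $N$ symbols define an $\FF_q[x]$-lattice of rank $M+1$, whose degree vector follows the battery-discharge chain. Section \ref{sect:measures} studies the stationary measure on the set of degree vectors. Its key result is the product formula of Proposition \ref{prop:product}, and Conjectures 20 and 21 of \cite{VieCan06} are proved in Theorem \ref{theo:partition} and Corollary \ref{coro:equid}. The class of a state turns out to be a length in the affine symmetric group. Once this is seen, the counting assertion in Conjecture 20 amounts to Bott's formula \cite{Bott56}, and the bijection that we use is the inversion table of Bj\"orner and Brenti \cite{BjoBre96}. We include proofs of both. Section \ref{sect:equid} contains the proofs of Theorems \ref{theo:main} and \ref{theo:exact}. The diagonalisation used for the latter is a form of Bailey's lemma, see \cite{Andrews84}; it was applied to the columns of random partitions by Fulman \cite{Fulman01}. The classical identities that we need are listed in Appendix \ref{app:q}.

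\section{Background definitions and notation}
\label{sect:background}

\subsection{On words of integers}
\label{subsect:words}

Let $y=(y_0,\dots,y_k)$ be a finite word of integers. We denote by $|y|$ the sum of its letters, and we write $u^+=\max\{u,0\}$. The {\it height} of its $i$-th letter is
\[
\iota_i(y)=\sum_{j>i}(y_i-y_j)^++\sum_{j<i}(y_i-y_j-1)^+\;.
\]
A smallest letter has height $0$. With $\varphi(u)=\max\{u,-u-1\}$, the {\it class} of $y$ is
\begin{equation}\label{eq:class}
K(y)=\sum_i\iota_i(y)=\sum_{i<j}\varphi(y_i-y_j)
=\sum_{i<j}|y_i-y_j|-\card\{i<j:y_i<y_j\}\;.
\end{equation}
We will use the two bijections
\[
\sigma y=(y_1,\dots,y_k,y_0+1)\quad\text{and}\quad
\tau y=(y_1,y_0,y_2,\dots,y_k)\;.
\]
Looking at the contribution of each pair of letters gives the following rules.

\begin{lemm}\label{lem:rules}
Each letter keeps its height when it is moved by $\sigma$, so that $K(\sigma y)=K(y)$. If $y_0<y_1$, then $\tau$ raises the height of the letter $y_1$ by $1$ and preserves the other heights, so that $K(\tau y)=K(y)+1$.
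\cqfd
\end{lemm}

For every $N\in\ZZ$, let $Y_N=\{y\in\ZZ^{M+1}:|y|=M+N\}$. Note that $\sigma Y_N=Y_{N+1}$.

\subsection{The lattice of a multisequence}
\label{subsect:lattice}

The content of this subsection is known: it is the algorithm of Dai and Feng as described in \cite[\S 2--3]{VieCan06}. We give a short proof by the method of order bases of \cite{BecLab94}.

Let $A_m=\sum_{j\geq 1}a_{j,m}\,x^{j-1}\in\FF_q[[x]]$. For every $N\in\NN$, the $\FF_q[x]$-module
\[
\Lambda_N=\{(C,P_1,\dots,P_M)\in\FF_q[x]^{M+1}:\;
CA_m\equiv P_m\bmod x^{n_m}\text{ for all }m\}
\]
depends only on the first $N$ symbols. The {\it degree} of a nonzero element $v=(C,P_1,\dots,P_M)$ is the degree of the polynomial vector $(C,xP_1,\dots,xP_M)$, and its {\it leading vector} is the leading coefficient, in $\FF_q^{M+1}$, of this polynomial vector. Taking $C=1+c_1x+\dots+c_Lx^L$ in Equation \eqref{eq:rec}, we see that $L_N$ is the least degree of an element of $\Lambda_N$ with $C(0)\neq 0$.

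A basis $(v_0,\dots,v_M)$ of $\Lambda_N$ is {\it reduced} if its leading vectors are linearly independent. For all $f_0,\dots,f_M\in\FF_q[x]$, we then have
\begin{equation}\label{eq:reduced}
\deg\Big(\sum_i f_iv_i\Big)=\max_i\,(\deg f_i+\deg v_i)\;.
\end{equation}

\begin{prop}\label{prop:chain}
There exist reduced bases of the lattices $\Lambda_N$, each depending only on the first $N$ symbols, whose degree vectors $y^{(N)}\in Y_N$ satisfy $y^{(0)}=(0,1,\dots,1)$ and $y^{(N)}_0=L_N$, and evolve as follows. Let $y=y^{(N)}$.
\begin{enumerate}
\item If $y_1\leq y_0$, then $y^{(N+1)}=\sigma\tau y$.
\item If $y_1>y_0$, then $y^{(N+1)}=\sigma\tau y$ for exactly one value of the next symbol (an {\em inhibition}), and $y^{(N+1)}=\sigma y$ for the $q-1$ other values (a {\em jump}).
\end{enumerate}
\end{prop}

\dem Let $m_1,\dots,m_M$ be the indices of the sequences to which the next $M$ symbols belong, in their order of appearance. For $v\in\Lambda_N$, let $\delta_i(v)$ be the coefficient of $x^{n_{m_i}}$ in $CA_{m_i}-P_{m_i}$. Then $\delta_i$ vanishes on $x\Lambda_N$, and $\Lambda_{N+1}$ is the kernel of $\delta_1$. If $C(0)=0$, then $\delta_i(v)$ depends only on the first $N$ symbols. We construct by induction a reduced basis such that

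$\bullet$~ $v_0$ is its only element with $C(0)\neq 0$, and

$\bullet$~ for $1\leq i\leq j\leq M$, we have $\delta_i(v_j)\neq 0$ if and only if $i=j$.

\noindent By Equation \eqref{eq:reduced}, the first property implies that $\deg v_0=L_N$. For $N=0$, we take the canonical basis.

Given such a basis of $\Lambda_N$, let $c=\delta_1(v_0)/\delta_1(v_1)$. It is a nonconstant affine function of the next symbol, hence it vanishes for exactly one value of this symbol. We take as new basis
\[
\begin{array}{ll}
(v_0-c\,v_1,\;v_2,\dots,v_M,\;x\,v_1)&\text{if } c=0\text{ or }y_1\leq y_0\;,\\[1mm]
(v_1-c^{-1}v_0,\;v_2,\dots,v_M,\;x\,v_0)&\text{otherwise.}
\end{array}
\]
In both cases, this family is obtained from a basis of $\Lambda_N$ by multiplying by $x$ its only element on which $\delta_1$ does not vanish. Hence it is a basis of $\Lambda_{N+1}$. It is reduced and has the stated degrees, since a nonzero multiple of a basis vector has only been added to a basis vector of at least the same degree. The first property is clear. The new forms $\delta'_i$ satisfy $\delta'_i=\delta_{i+1}$ if $i<M$ and $\delta'_M(xv)=\delta_1(v)$, which gives the second one.
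\cqfd

\subsection{The battery-discharge model}
\label{subsect:bdm}

This subsection is needed only to compare our statements with those of \cite{VieCan06}. A state in that paper is a tuple of integers $(b_1,\dots,b_M,d;T,t)$ with $0\leq T\leq M$, $1\leq t\leq M+1$ and $d+\sum_m b_m=-T$. It describes the situation after $N=M(n-1)+t-1$ symbols, where $n\equiv T\bmod M+1$. The $b_m$ are called the {\it batteries} and $d$ the {\it drain}. Let $z=(b_1,\dots,b_{t-1},d,b_t,\dots,b_M)$. The map sending this state to
\[
y=\sigma^{t-1}z+\Big\lceil\frac{Mn}{M+1}\Big\rceil\,(1,\dots,1)
\]
is a bijection from the set $S(T,t)$ of states with given $(T,t)$ to $Y_N$. The drain is in position $0$, and the batteries occupy the positions $1,\dots,M$ in cyclic order, starting with the one to be read next.

The actions $D$, $I$, $N_=$ and $N_<$ of \cite{VieCan06} are respectively the jump, the inhibition, and the cases $y_1=y_0$ and $y_1<y_0$ of Proposition \ref{prop:chain}. The two remaining actions $d_-$ and $b_+$ do not change $y$. If $\tilde z_1\geq\dots\geq\tilde z_{M+1}$ are the letters of $z$ in nonincreasing order, the class of the state is defined in \cite[\S 4]{VieCan06} as
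\[
-\card\{i<j:z_i<z_j\}+MT+2\sum_{i=1}^{M+1}(M+1-i)\,\tilde z_i\;.
\]
Since $T=-\sum_i\tilde z_i$ and $\sum_{i<j}|z_i-z_j|=\sum_i(M+2-2i)\,\tilde z_i$, this number is $K(z)=K(y)$.

\section{The measured space of degree vectors}
\label{sect:measures}

In this section, we compute the total mass of the weight $\rho^{K}$ on $Y_N$ and the law of the first letter for this weight (Subsection \ref{subsect:product}). We then parametrise $Y_N$ by partitions (Subsection \ref{subsect:partition}).

\subsection{A product formula}
\label{subsect:product}

We fix $p\in\;]0,1[$ in this subsection.

\begin{lemm}\label{lem:orthant}
For all $k\in\NN$ and $z\in\mathbb C$ with $|z|<1$, we have
$\displaystyle\sum_{w\in\NN^k}p^{K(w)}z^{|w|}=\frac1{(z;p)_k}$.
\end{lemm}

\dem Let $F_k(z)$ be the left-hand side, so that $F_0=1$. Let $k\geq 1$. The words in $\NN^k$ whose last letter is positive are the images by $\sigma$ of all the words in $\NN^k$. The other ones are the words $(w',0)$ with $w'\in\NN^{k-1}$, and $K(w',0)=K(w')+|w'|$. Hence $F_k(z)=z\,F_k(z)+F_{k-1}(pz)$, and the result follows by induction.
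\cqfd

For $y\in Y_N$, let $v_i=y_i-y_0-1$ for $1\leq i\leq M$. Since
\begin{equation}\label{eq:sumv}
|v|=N-(M+1)\,y_0\;,
\end{equation}
the map $y\mapsto v$ is a bijection from $Y_N$ to $\{v\in\ZZ^M:|v|\equiv N\bmod M+1\}$. Since $\varphi(-1-u)=\varphi(u)$, we have $K(y)=\widehat K(v)$, where
\[
\widehat K(v)=K(v)+\sum_{i=1}^M\varphi(v_i)\;.
\]
The point of the next result is to sum over all the congruence classes of $N$ at once. For every subset $S$ of $\{1,\dots,M\}$, let $V_S$ be the set of $v\in\ZZ^M$ such that $v_i\geq 0$ if and only if $i\in S$, and let $\inv(S)=\card\{i<j:i\in S,\;j\notin S\}$.

\begin{prop}\label{prop:product}
Let $z\in\mathbb C$ with $p<|z|<1/p$. For every subset $S$ with cardinality $k$, we have
\begin{equation}\label{eq:VS}
\sum_{v\in V_S}p^{\widehat K(v)}z^{|v|}=
p^{\inv(S)}\,z^{k-M}\,\frac{(pz;p)_{M-k}\,(p/z;p)_k}{(pz;p)_M\,(p/z;p)_M}\;.
\end{equation}
Furthermore,
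\begin{equation}\label{eq:product}
\sum_{v\in\ZZ^M}p^{\widehat K(v)}z^{|v|}=
\frac{(p;p)_M\;(1+z^{-1}+\dots+z^{-M})}{(pz;p)_M\,(p/z;p)_M}\;,
\end{equation}
and for every $N$, we have
\begin{equation}\label{eq:mass}
\sum_{y\in Y_N}p^{K(y)}=\frac1{(p;p)_M}\;.
\end{equation}
\end{prop}

\dem Given $v\in V_S$, let $w\in\NN^k$ be the word formed by the $v_i$ for $i\in S$. Let $w'\in\NN^{M-k}$ be the word formed by the $-1-v_j$ for $j\notin S$, read from right to left. For $i\in S$ and $j\notin S$, the pair $\{i,j\}$ contributes to $K(v)$ the sum of the two corresponding letters of $w$ and $w'$, plus $1$ if $i<j$. Therefore
\[
\widehat K(v)=K(w)+K(w')+(M-k+1)\,|w|+(k+1)\,|w'|+\inv(S)
\]
and $|v|=|w|-|w'|-(M-k)$. By Lemma \ref{lem:orthant}, the sum over $V_S$ converges absolutely to
\[
\frac{p^{\inv(S)}\,z^{k-M}}{(p^{M-k+1}z;p)_k\;(p^{k+1}/z;p)_{M-k}}\;,
\]
which is Equation \eqref{eq:VS}.

The sum of $p^{\inv(S)}$ over the subsets with cardinality $k$ is the Gaussian binomial coefficient $\gb Mkp$. Hence the left-hand side of Equation \eqref{eq:product} is equal to
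\[
\frac{(p;p)_M}{(pz;p)_M\,(p/z;p)_M}\;\sum_{k=0}^M
\frac{(p/z;p)_k}{(p;p)_k}\;\frac{(pz;p)_{M-k}}{(p;p)_{M-k}}\;z^{k-M}\;.
\]
By Equation \eqref{eq:qbin}, the last sum is the coefficient of $x^M$ in
\[
\frac{(px/z;p)_\infty}{(x;p)_\infty}\;\frac{(px;p)_\infty}{(x/z;p)_\infty}
=\frac1{(1-x)(1-x/z)}\;,
\]
that is, $1+z^{-1}+\dots+z^{-M}$. This proves Equation \eqref{eq:product}.

Finally, we multiply Equation \eqref{eq:product} by $z^{-N}$ and average over the $(M+1)$-th roots of unity. The right-hand side vanishes at all of them except $z=1$, and Equation \eqref{eq:mass} follows.
\cqfd

By Equation \eqref{eq:mass} with $p=\rho$, we define a probability measure $\mu_N$ on $Y_N$ by
\[
\mu_N(y)=(\rho;\rho)_M\;\rho^{K(y)}\;.
\]
The generating function of the random variable $Z$ of the Introduction is
\begin{equation}\label{eq:Phi}
\Phi(z)=\EE[z^Z]=\frac{(\rho;\rho)_M^{\,2}}{(\rho z;\rho)_M\,(\rho/z;\rho)_M}\;.
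\end{equation}

\begin{coro}\label{coro:marginal}
Under $\mu_N$, the letter $y_0$ has the law of $\lceil (N+Z)/(M+1)\rceil$. For every $\ell\in\ZZ$, with $k=N-(M+1)\ell$, we have
\begin{equation}\label{eq:window}
\mu_N(y_0=\ell)=\PP(k\leq Z\leq k+M)\;.
\end{equation}
\end{coro}

\dem By Equations \eqref{eq:sumv} and \eqref{eq:product}, the number $\mu_N(y_0=\ell)$ is the coefficient of $z^k$ in $(1+z^{-1}+\dots+z^{-M})\,\Phi(z)$. This is Equation \eqref{eq:window}. The inequalities $k\leq Z\leq k+M$ mean that $\ell=\lceil(N-Z)/(M+1)\rceil$, and $-Z$ has the same law as $Z$.
\cqfd

\subsection{The partition model}
\label{subsect:partition}

For $y\in Y_N$, let $\lambda(y)=(\lambda_1\geq\dots\geq\lambda_M\geq 0)$ be the list of the heights of its letters in nonincreasing order, with one $0$ removed. It is a partition of $K(y)$ into at most $M$ parts.

Vielhaber and Canales attach a partition to $y$ in a dynamical way. By Proposition \ref{prop:chain}, exactly one transition which is not of type $N_<$ ends at $y$. With $z=\sigma^{-1}y=(y_M-1,y_0,\dots,y_{M-1})$, it starts at
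\[
\beta(y)=\begin{cases}\tau z&\text{if }z_0>z_1\quad\text{(it is an inhibition)},\\
z&\text{if }z_0\leq z_1\quad\text{(it is of type $D$ or $N_=$)}.\end{cases}
\]
This transition involves the battery which is in position $M$ in $y$ and in position $1$ in $\beta(y)$. Let $I_m(y)$ be the number of inhibitions that involve the $m$-th battery along the backward orbit $y,\beta(y),\beta^2(y),\dots$ The following result is \cite[Conj.~20]{VieCan06}. Its first assertion also answers Problem 2 of \cite{VieCan07}.

\begin{theo}\label{theo:partition}
For all $N\in\ZZ$ and $k\in\NN$, the map $\lambda$ is a bijection from the set of elements of class $k$ in $Y_N$ to the set of partitions of $k$ into at most $M$ parts. Furthermore, $\lambda(y)$ is the nonincreasing rearrangement of $(I_1(y),\dots,I_M(y))$.
\end{theo}

\dem Equation \eqref{eq:mass} holds for all $p\in\;]0,1[$, hence the two sets have the same finite cardinality. Let us prove that $\lambda$ is onto.

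We call {\it top letter} of a word the leftmost of its largest letters. Inserting a letter that becomes the top letter does not change the other heights. Assume that the top letter of a word has height $j$, and insert a copy of it immediately on its left. This new top letter has height $j$. Moving it one place to the left, past a smaller letter, raises its height by $1$. When it has reached the left end, the map $\sigma$ sends it to the right end, where it is still the top letter and has the same height, and we may start again. Hence we can insert a new top letter with any prescribed height at least $j$. Starting from a word with one letter, we insert in this way letters with heights $\lambda_M,\dots,\lambda_1$. A power of $\sigma$ then brings the resulting word into $Y_N$. This proves the first assertion.

For the second one, we follow the letters along the backward orbit, using Lemma \ref{lem:rules}. In an inhibition step, the drain and the battery involved keep their letters, and the height of the letter of this battery decreases by $1$. In any other step, they exchange their letters and no height changes.

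We have $\beta(y)_0=\min\{y_0,y_M-1\}\leq\beta(y)_1$. Hence after $M$ or more steps, the letter of the drain is a smallest one, and has height $0$. The later exchanges therefore only involve letters of height $0$. Moreover, the class eventually reaches $0$. Otherwise there would eventually be no more inhibitions, and iterating $\sigma^{-1}$ would bring a letter of positive height into the drain. Thus the number of inhibitions of a battery after the $M$-th step is the height, at that time, of the letter that it holds.

During the first $M$ steps, each battery is involved exactly once. Either it is inhibited, and its letter loses one unit of height, or it receives from the drain a letter whose height has not changed so far. In both cases, $I_m(y)$ is the height in $y$ of the letter held by the $m$-th battery after $M$ steps. These are all the letters of $y$ except one, whose height is $0$. The result follows.
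\cqfd

\begin{coro}\label{coro:tail}
For every $j\in\ZZ$, we have $\mu_N(\lambda_1\geq j)\leq 2\,q^{-j}$.
\end{coro}

\dem With $\lambda_{M+1}=0$, we have $K(y)=\sum_h h\,(\lambda_h-\lambda_{h+1})$. By Theorem \ref{theo:partition}, the differences $\lambda_h-\lambda_{h+1}$ hence have the joint law of the $G_h$, so that $\lambda_1$ has the law of $G_1+\dots+G_M$. Since $\PP(G_1\geq i)\leq\rho^i$ for all $i\in\ZZ$, we have
\[
\mu_N(\lambda_1\geq j)\leq\rho^j\,\prod_{h=2}^M\EE[q^{G_h}]
=\rho^j\prod_{h=2}^M\frac{1-\rho^h}{1-\rho^{h-1}}\leq\frac{\rho^j}{1-\rho}\leq 2\rho^j\;,
\]
as wanted.
\cqfd

\section{Equidistribution and exact counting}
\label{sect:equid}

\subsection{The law of the degree vector at finite time}
\label{subsect:finite}

Let $N=M(n-1)+u$ with $n\geq 1$ and $0\leq u\leq M$, so that $n_m=n$ if $m\leq u$ and $n_m=n-1$ otherwise. We use as coordinates on $Y_N$ the vector $w\in\ZZ^M$ such that the letter of the $m$-th battery is $n_m+1-w_m$. Since $|y|=M+N$, we have $y_0=|w|$. Let
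\[
r_u(w)=\card\{m\leq u:w_m\neq 0\}\quad\text{and}\quad r(w)=r_M(w)\;.
\]
The next result shows that the mass of a state is exactly stationary after an explicit time. This phenomenon was observed in \cite[\S 9]{VieCan06}; for $u=M$, compare with the enumeration of \cite{WanNie06}.

\begin{prop}\label{prop:finite}
For every $y\in Y_N$, we have $\PP(y^{(N)}=y)=\rho^{K(y)}\,\pi_{n,u}(w)$, where
\[
\pi_{n,u}(w)=\begin{cases}
(\rho;\rho)_{r(w)}&\text{if }w\in\NN^M\text{ and }|w|<n,\\
(\rho;\rho)_{r(w)-1}\,(1-\rho^{r_u(w)})&\text{if }w\in\NN^M\text{ and }|w|=n,\\
0&\text{otherwise.}\end{cases}
\]
\end{prop}

\dem The formula holds for $N=0$, and $\pi_{n,M}=\pi_{n+1,0}$. It hence suffices to pass from $u-1$ to $u$, that is, to read the symbol $a_{n,u}$. Before this reading, the first two letters are $|w|$ and $n-w_u$. Only a jump changes $w$. It replaces $w_u$ by $n-|w|$, hence $|w|$ by $n-w_u$. In particular, the conditions $w\in\NN^M$ and $|w|\leq n$ are preserved.

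Let $y\in Y_N$ satisfy these two conditions. Let $y^-\in Y_{N-1}$ be the element with the same coordinates $w$, so that $y=\sigma\tau y^-$. The only other possible predecessor of $y$ is $\tau y^-$, by a jump, and this requires that $n-w_u<|w|$.

Assume first that $n-w_u\geq|w|$. By Proposition \ref{prop:chain} and Lemma \ref{lem:rules}, the transition from $y^-$ to $y$ has probability $\rho^{K(y)-K(y^-)}$. We thus have to check that $\pi_{n,u}(w)=\pi_{n,u-1}(w)$. This is clear if $|w|<n$. If $|w|=n$, then $w_u=0$, and it holds as well.

Assume now that $n-w_u<|w|$, so that $w_u>0$. We have $K(y^-)=K(y)+1$ and $K(\tau y^-)=K(y)$. The coordinates $w'$ of $\tau y^-$ are obtained from $w$ by replacing $w_u$ by $n-|w|$, and $|w'|=n-w_u<n$. We have to check that
\[
\pi_{n,u}(w)=\rho\;\pi_{n,u-1}(w)+(1-\rho)\,\pi_{n,u-1}(w')\;.
\]
If $|w|<n$, then $r(w')=r(w)$ and the three values of $\pi$ are equal. If $|w|=n$, then $r(w')=r(w)-1$. With $j=r_u(w)=r_{u-1}(w)+1$, the identity then reduces to $1-\rho^j=\rho\,(1-\rho^{j-1})+1-\rho$.
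\cqfd

The following equidistribution result is an effective version of \cite[Conj.~21]{VieCan06}.

\begin{coro}\label{coro:equid}
Let $N\geq 1$ and $n=\lceil N/M\rceil$. We have $\PP(y^{(N)}=y)=\mu_N(y)$ for every $y\in Y_N$ with $\lambda_1(y)<n-2M$. For every subset $B$ of $Y_N$, we have
\[
|\,\PP(y^{(N)}\in B)-\mu_N(B)\,|\leq 2\,q^{2M-n}\;.
\]
\end{coro}

\dem For every $i$, we have $\iota_i(y)\geq(M+1)\,y_i-|y|-M\geq(M+1)\,y_i-Mn-2M$. Hence if $\lambda_1(y)<n-2M$, then all the letters of $y$ are less than $n$. This implies that $|w|<n$ and that $w_m\geq 1$ for all $m$. Thus $\pi_{n,u}(w)=(\rho;\rho)_M$, which is the first claim. The two probability measures then give the same mass to $\{\lambda_1\geq n-2M\}$, and this mass is at most $2\,q^{2M-n}$ by Corollary \ref{coro:tail}.
\cqfd

\subsection{The limiting law and its consequences}
\label{subsect:main}

\noindent{\bf Proof of Theorem \ref{theo:main}. } Since $L_N=y_0^{(N)}$, Equation \eqref{eq:tv} follows from Corollaries \ref{coro:equid} and \ref{coro:marginal}.

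By Equation \eqref{eq:Phi}, the poles of $\Phi$ outside the unit circle are the points $q^h$ for $1\leq h\leq M$. They are simple, and
\[
\gamma_h=\lim_{z\to q^h}(1-\rho^hz)\,\Phi(z)
=(-1)^{h-1}\rho^{\frac{h(h-1)}2}\,
\frac{(1-\rho^h)\,(\rho;\rho)_M^{\,2}}{(\rho;\rho)_{M-h}\,(\rho;\rho)_{M+h}}\;.
\]
Indeed, we have $\prod_{i\neq h}(1-\rho^{i-h})=(-1)^{h-1}\rho^{-h(h-1)/2}(\rho;\rho)_{h-1}(\rho;\rho)_{M-h}$ and $(\rho^{h+1};\rho)_M=(\rho;\rho)_{M+h}/(\rho;\rho)_h$. If $j>-M$, then $\Phi(z)\,z^{-j-1}=\bigO(|z|^{-2})$ at infinity, and the residue theorem gives
\[
\PP(Z=j)=\sum_{h=1}^M\gamma_h\,\rho^{hj}\;.
\]
With $k=N-(M+1)\ell$, we have $\kappa=\max\{k,-M-k\}>-M$. By Equation \eqref{eq:window} and the symmetry of $Z$, the left-hand side of Equation \eqref{eq:closed} is
\[
\PP(\kappa\leq Z\leq\kappa+M)=\sum_{h=1}^M\gamma_h\;\rho^{h\kappa}\;\frac{1-\rho^{h(M+1)}}{1-\rho^h}\;.
\]
This proves the result.
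\cqfd

\noindent{\bf Proof of Corollary \ref{coro:mean}. } Two letters of a word $y\in Y_N$ differ by at most $\lambda_1(y)+1$, and their average lies between $0$ and $n+1$. Hence the absolute value of $y_0$ is at most $n+2+\lambda_1(y)$. We also have $0\leq L_N\leq n$. By Corollaries \ref{coro:equid}, \ref{coro:tail} and \ref{coro:marginal}, it follows that
\[
\EE[L_N]=\EE\Big[\Big\lceil\frac{N+Z}{M+1}\Big\rceil\Big]+\bigO_{q,M}(n\,q^{-n})\;.
\]
For every $j\in\ZZ$, Fourier inversion modulo $M+1$ gives
\[
(M+1)\Big\lceil\frac j{M+1}\Big\rceil=j+\frac M2+
\sum_{\zeta^{M+1}=1,\;\zeta\neq1}\frac{\zeta^j}{\zeta-1}\;.
\]
We take $j=N+Z$. The first formula follows, since $\EE[Z]=0$ and $\EE[\zeta^Z]=\Phi(\zeta)=\prod_{h=1}^M\big|\frac{q^h-1}{q^h-\zeta}\big|^2$.

By Proposition \ref{prop:chain}, we have $\PP(L_{N+1}>L_N)=(1-\rho)\,\PP(y_1^{(N)}>y_0^{(N)})$. By Corollary \ref{coro:equid}, replacing the last probability by $\mu_N(y_1>y_0)$ makes an error which is summable over $N$. In the coordinates of Subsection \ref{subsect:product}, the condition $y_1>y_0$ reads $v_1\geq 0$. The sum of $\rho^{\inv(S)}$ over the subsets $S$ with cardinality $k$ that contain $1$ is $\rho^{M-k}\gb{M-1}{k-1}{\rho}$. By Equation \eqref{eq:VS} with $p=\rho$ and $z=1$, the sum of $\mu_N(y_1>y_0)$ over any $M+1$ consecutive values of $N$ is therefore
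\[
\sum_{k=1}^M\rho^{M-k}\,\gb{M-1}{k-1}{\rho}\Big/\gb Mk\rho
=\sum_{k=1}^M\frac{\rho^{M-k}-\rho^M}{1-\rho^M}
=\frac1{1-\rho}-\frac{M}{q^M-1}\;.
\]
Its product with $1-\rho$ is $1-M/(q+\dots+q^M)$, which gives the second formula.
\cqfd

\subsection{The exact count}
\label{subsect:exact}

We say that a multisequence is {\it recurrent} if $L_N$ is bounded. It then has finitely many jumps, so that the vector $w\in\NN^M$ of Subsection \ref{subsect:finite} is eventually constant. We call its limit the {\it type} of the multisequence. There are only finitely many recurrences of a given order. Hence the $M$ sequences of a multisequence of type $w$ have a common minimal polynomial, of degree $|w|=\lim L_N$.

\begin{lemm}\label{lem:type}
The number of recurrent multisequences of type $w\in\NN^M$ is
\[
R(w)=(\rho;\rho)_{r(w)}\;q^{(M+1)|w|-K(-w)}\;.
\]
For all $L\in\NN$ and $e\geq 1$, we have
\begin{equation}\label{eq:doublecount}
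\mathcal N(L+e,L)=\sum_{w\in\NN^M,\;|w|\leq L}R(w)\;q^{-\sum_m(w_m-e)^+}\;.
\end{equation}
\end{lemm}

\dem Let $n>2|w|$. A jump that occurs while reading a symbol $a_{n',m}$ raises the complexity from some value $L'$ to at least $n'-L'$. Hence a multisequence of type $w$ has no jump after its first $Mn$ symbols. Conversely, assume that the coordinates at time $Mn$ are $w$. As long as there is no jump, we stay in Case 2 of Proposition \ref{prop:chain}, so that there is exactly one continuation without jumps. Thus $R(w)=q^{Mn}\,\PP(y^{(Mn)}=y)$, where $y=(|w|,n+1-w_1,\dots,n+1-w_M)$. Since
\[
K(y)=\sum_{m=1}^M(n-|w|-w_m)+K(-w)=Mn-(M+1)|w|+K(-w)\;,
\]
the first claim follows from Proposition \ref{prop:finite}.

Let $a$ be a multisequence of type $w$. Let $H_\ell$ be the matrix with entries $a_{i+j-1,m}$, whose rows are indexed by the pairs $(i,m)$ with $1\leq i\leq e$ and whose columns are indexed by $1\leq j\leq\ell$. Each column of index greater than $|w|$ is a linear combination of the previous ones. Hence the rank of $H_\ell$ does not depend on $\ell\geq|w|$. The kernel of $H_{\ell+1}$ is isomorphic to the space of elements of degree at most $\ell$ in $\Lambda_{M(\ell+e)}$. By Equation \eqref{eq:reduced}, for $\ell$ large, its dimension is
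\[
\sum_{i=0}^M\big(\ell+1-y_i^{(M(\ell+e))}\big)^+=\ell+1-|w|+\sum_{m=1}^M(w_m-e)^+\;.
\]
Therefore $H_\ell$ has rank $|w|-\sum_m(w_m-e)^+$ for every $\ell\geq|w|$.

Now consider the pairs formed by a recurrence of order $L$ and an $M$-tuple of sequences of length $L+e$ that satisfies it. Give each pair as weight the inverse of the number of recurrences of order $L$ satisfied by its second component. The total weight is then $\mathcal N(L+e,L)$. Extending the sequences by the recurrence identifies these pairs with the pairs formed by a recurrent multisequence $a$, of some type $w$ with $|w|\leq L$, and a monic multiple of degree $L$ of its minimal polynomial. For a given $a$, there are $q^{L-|w|}$ such multiples. The recurrences of order $L$ satisfied by the first $L+e$ terms of $a$ are the solutions of a consistent affine system with matrix $H_L$, so that each of these pairs has weight $q^{\operatorname{rank}H_L-L}$. Hence $a$ contributes $q^{\operatorname{rank}H_L-|w|}$, which proves Equation \eqref{eq:doublecount}.
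\cqfd

\noindent{\bf Proof of Theorem \ref{theo:exact}. } In this proof, we write $(x)_k$ for $(x;q)_k$, and we let $A=qs$ and $F=(1-s)\sum_{L\geq 0}\mathcal N(L+e,L)\,s^L$.

\medskip\noindent{\bf Step 1. } We express $F$ by means of a transfer operator. For $w\in\NN^M$ and $i\in\NN$, let $c_i=\card\{m:w_m\geq i\}$. Then $c_0=M$, $c_1=r(w)$, and
\[
|w|=\sum_{i\geq1}c_i\;,\qquad\sum_m(w_m-e)^+=\sum_{i>e}c_i\;,\qquad
\sum_{m<m'}|w_m-w_{m'}|=\sum_{i\geq1}c_i(M-c_i)\;.
\]
By MacMahon's formula (see Appendix \ref{app:q}), the sum of $q^{\card\{m<m'\,:\,w_m>w_{m'}\}}$ over the words $w$ with given $(c_i)$ is $\prod_{i\geq1}\gb{c_{i-1}}{c_i}{q}$. By Lemma \ref{lem:type} and Equation \eqref{eq:class}, we hence have
\begin{equation}\label{eq:chains}
F=\sum_{(c_i)}\;(\rho;\rho)_{c_1}\;\prod_{i\geq1}\gb{c_{i-1}}{c_i}{q}\,q^{c_i^2}\,x_i^{\,c_i}\;,
\end{equation}
where $x_i=A$ if $i\leq e$ and $x_i=s$ otherwise. The sum ranges over the nonincreasing, eventually zero sequences with $c_0=M$.

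For a function $f$ on $\{0,\dots,M\}$, let $T_xf(b)=\sum_{c=0}^b\gb bcq\,q^{c^2}x^cf(c)$. By Equation \eqref{eq:cauchy}, the function $g:b\mapsto 1/(A)_b$ satisfies $T_sg=g$. Since $g(0)=1$, iterating this relation and passing to the $s$-adic limit shows that the sum over $(c_i)_{i>e}$ of the product of the factors of index $i>e$ in Equation \eqref{eq:chains} is $g(c_e)$. Since $q^{c^2}(\rho;\rho)_c=(-1)^cq^{c(c-1)/2}(q)_c$, we obtain
\begin{equation}\label{eq:transfer}
F=\Theta(T_A^{\,e-1}g)\;,\qquad\text{where}\quad
\Theta(f)=\sum_{c=0}^M\gb Mcq\,(-A)^c\,q^{\frac{c(c-1)}2}\,(q)_c\;f(c)\;.
\end{equation}

\medskip\noindent{\bf Step 2. } We diagonalise $T_A$. For $0\leq h\leq M$, let
\[
f_h(b)=\frac{(q)_b}{(q)_{b-h}\,(A)_{b+h+1}}\quad\text{if }b\geq h\;,\qquad
f_h(b)=0\quad\text{otherwise.}
\]
For $h\leq c=h+j\leq b$, we have
\begin{equation}\label{eq:shift}
\gb bcq\,f_h(c)=\frac{(q)_b}{(q)_{b-h}\,(A)_{2h+1}}\;\gb{b-h}{j}{q}\;\frac1{(Aq^{2h+1})_j}\;.
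\end{equation}
Since $q^{c^2}A^c=q^{h^2}A^h\,q^{j^2}(Aq^{2h})^j$, Equation \eqref{eq:cauchy} with $x=Aq^{2h}$ gives
\begin{equation}\label{eq:eigen}
T_Af_h=q^{h^2}A^h\,f_h\;.
\end{equation}
Let us fix $b$. Let $g_h=A^hq^{h(h-1)}\frac{(q)_b}{(q)_{b-h}(A)_{b+h}}$ for $0\leq h\leq b$, and $g_{b+1}=0$. Then $g_0=g(b)$ and
\[
g_h-g_{h+1}=A^hq^{h(h-1)}\big((1-Aq^{b+h})-Aq^{2h}(1-q^{b-h})\big)\,f_h(b)\;.
\]
Summing over $h$, we get
\begin{equation}\label{eq:expand}
g=\sum_{h=0}^MA^h\,q^{h(h-1)}\,(1-Aq^{2h})\;f_h\;.
\end{equation}

\medskip\noindent{\bf Step 3. } By Equation \eqref{eq:shift} with $b=M$, and then by Equation \eqref{eq:chu} with $x=q^{h+1}$ and $z=Aq^{2h+1}$, we have
\begin{align*}
\Theta(f_h)&=\frac{\alpha_h\,A^h}{(A)_{2h+1}}\sum_{j=0}^{M-h}\gb{M-h}{j}{q}
(-Aq^h)^j\,q^{\frac{j(j-1)}2}\,\frac{(q^{h+1})_j}{(Aq^{2h+1})_j}\\
&=\alpha_h\,A^h\,\frac{(Aq^h)_{M-h}}{(A)_{M+h+1}}
=\frac{\alpha_h\,A^h}{(A)_h\,(Aq^M)_{h+1}}\;,
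\end{align*}
since $\alpha_h=(-1)^hq^{h(h-1)/2}(q)_h(q)_M/(q)_{M-h}$. By Equations \eqref{eq:transfer}, \eqref{eq:eigen} and \eqref{eq:expand}, it follows that
\[
F=\sum_{h=0}^M\alpha_h\;q^{h^2e-h}\,A^{h(e+1)}\,\frac{1-Aq^{2h}}{(A)_h\,(Aq^M)_{h+1}}\;.
\]
Replacing $A$ by $qs$ and dividing by $1-s$ concludes the proof.
\cqfd

\noindent{\bf Remark. } The poles of the $h$-th term in Theorem \ref{theo:exact} are simple, and lie among the points $q^{-i}$ for $i$ in $E_h=\{0,\dots,h\}\cup\{M+1,\dots,M+1+h\}$. Hence for $0\leq L<n$, with $e=n-L$, we have
\begin{equation}\label{eq:explicit}
\mathcal N(n,L)=\sum_{\substack{0\leq h\leq M\\ h(e+1)\leq L}}\alpha_h\;q^{h(h+1)e}
\sum_{i\in E_h}\frac{(1-q^{2h+1-i})\;q^{\,i(L-h(e+1))}}{\prod_{j\in E_h,\;j\neq i}(1-q^{j-i})}\;.
\end{equation}
For instance, when $M=2$, we find $\mathcal N(3,2)=q^6-q^5+2q^3-q^2-q+1$. This is indeed the number of triples of vectors of $\FF_q^{\,2}$ whose last vector lies in the span of the first two.

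\appendix
\section{Classical identities}
\label{app:q}

The Gaussian binomial coefficients are $\gb kjp=\frac{(p;p)_k}{(p;p)_j\,(p;p)_{k-j}}$. MacMahon's formula (see \cite[\S 3.4]{Andrews76}) says that the generating polynomial, in the variable $p$, of the number of inversions of the words having $k_0$ letters $0$, $k_1$ letters $1$, and so on, is
\[
\frac{(p;p)_{k_0+k_1+\cdots}}{(p;p)_{k_0}\,(p;p)_{k_1}\cdots}\;.
\]
The $q$-binomial theorem \cite[\S 1.3]{GasRah04} says that for $|p|<1$ and $|x|<1$, we have
\begin{equation}\label{eq:qbin}
\sum_{j\geq0}\frac{(z;p)_j}{(p;p)_j}\,x^j=\frac{(zx;p)_\infty}{(x;p)_\infty}\;.
\end{equation}
The $q$-Chu--Vandermonde formula \cite[\S 1.5]{GasRah04} is the following identity of rational functions, which hence holds for $q>1$:
\begin{equation}\label{eq:chu}
\sum_{j=0}^k\gb kjq\,(-z/x)^j\,q^{\frac{j(j-1)}2}\,\frac{(x;q)_j}{(z;q)_j}
=\frac{(z/x;q)_k}{(z;q)_k}\;.
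\end{equation}
Letting $x$ tend to infinity in Equation \eqref{eq:chu}, and then replacing $z$ by $xq$, gives
\begin{equation}\label{eq:cauchy}
\sum_{j=0}^k\gb kjq\,\frac{q^{j^2}x^j}{(xq;q)_j}=\frac1{(xq;q)_k}\;.
\end{equation}

\end{document}
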